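\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\tc}{{\sf TC}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the topological complexity of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber and Mescher determined the topological complexity of a torsion-free hyperbolic group to within one, and Dranishnikov found its exact value. We compute all sequential topological complexities $\tc_r$ of a torsion-free relatively hyperbolic group in terms of those of its peripheral subgroups, which may be arbitrary. The answer is the maximum of the numbers $\tc_r(P_i)$ and of one further integer, which equals a relative cohomological dimension or is smaller by one. For finite classifying spaces the alternative is decided by compactly supported stable cohomotopy. An example of dimension $7$, detected by a Steenrod square, shows that the corresponding formula with ordinary cohomology is false.

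\smallskip\noindent MSC: 55M30, 20F67, 20J06
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a mechanical system with configuration space $X$ has to visit $r\ge2$ prescribed states in a prescribed order. An algorithm for this task is a section of the fibration
\begin{equation}\label{fib}
X^{[0,1]}\to X^r,\qquad \gamma\mapsto\bigl(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\bigr).
\end{equation}
Continuous sections rarely exist. The following invariant, due to Farber \cite{F} for $r=2$ and to Rudyak \cite{R} in general, counts the continuous rules that are needed.

\begin{definition}
The number $\tc_r(X)$ is the least $k$ such that $X^r$ is a union of $k+1$ open sets over each of which (\ref{fib}) has a continuous section.
\end{definition}

This is the reduced normalisation; the number $\tc(X)$ of \cite{FM} is $\tc_2(X)+1$.

Since $\tc_r$ is a homotopy invariant, one may put $\tc_r(\pi)=\tc_r(K(\pi,1))$ for a group $\pi$. One has $\cd(\pi)\le\tc_r(\pi)\le\cd(\pi^r)$, and the problem is to find the exact value. Farber and Mescher \cite{FM} proved that if $\pi$ is torsion-free and hyperbolic, then $\tc_2(\pi)$ is $\cd(\pi\times\pi)$ or $\cd(\pi\times\pi)-1$. Dranishnikov \cite{Dr}, building on \cite{FGLO}, showed that the larger value is taken unless $\pi\simeq\Z$.

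Li \cite{Li} (for $r=2$) and Hughes and Li \cite{HL} extended the equality $\tc_r(\pi)=\cd(\pi^r)$ to torsion-free groups hyperbolic relative to \emph{abelian} subgroups $P_i$ with $\cd(P_i^r)<\cd(\pi^r)$. The lower bound of Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} allows other centralisers, at the cost of subtracting their cohomological dimension.

For general relatively hyperbolic groups the complexity need not be maximal. This is already seen in the formula
$$\tc_2(G*H)=\max\{\tc_2(G),\tc_2(H),\cd(G\times H)\}$$
of Dranishnikov and Sadykov \cite{DS}. Upper bounds for graphs of groups are given in \cite{DS} and \cite{CLL}.

In this paper we treat all torsion-free relatively hyperbolic groups and all $r$. We also show that the answer involves more than the kernels of restriction maps in group cohomology.

\section{Statements of the main results}

Let $\pi$ be a countable group with a collection of nontrivial subgroups $\{P_i\}_{i\in I}$, possibly empty. Choose a countable cell complex $X=K(\pi,1)$ containing disjoint subcomplexes $A_i=K(P_i,1)$ which realise the inclusions $P_i\subset\pi$. Fix $r\ge2$ and put
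$$\Gamma=\pi^r,\qquad \bA=\bigsqcup_{i\in I}A_i^r\subset X^r .$$
Let $E$ be the universal cover of $X^r$ and $\tilde\bA\subset E$ the preimage of $\bA$. The \emph{relative cohomological dimension} $c_r$ is the largest $j$ such that $H^j(X^r,\bA;M)\ne0$ for some $\Z\Gamma$-module $M$. We write $\Pi^*$ for stable cohomotopy with compact supports; see \S\ref{sec:stable}.

\begin{theorem}\label{thm1}
Let $\pi$ be a non-cyclic group which is hyperbolic relative to proper subgroups $P_1,\dots,P_s$. Suppose that $\pi$ and the $P_i$ have finite classifying spaces, and choose $X$ finite. Then for every $r\ge2$
$$\tc_r(\pi)=\max\{\tc_r(P_1),\dots,\tc_r(P_s),\ c_r-\varepsilon_r\},$$
where $\varepsilon_r=1$ if the restriction map $\Pi^{c_r}(E)\to\Pi^{c_r}(\tilde\bA)$ is injective, and $\varepsilon_r=0$ otherwise.
\end{theorem}

For finite $X$, the number $c_r$ is the top degree of the compactly supported integral cohomology of $(E,\tilde\bA)$. Thus $c_r$ and $\varepsilon_r$ are read off from this pair of spaces without reference to the group action. For $s=0$ one has $c_r=\cd(\pi^r)$ and $\varepsilon_r=0$, which is the known result for hyperbolic groups.

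Theorem \ref{thm1} will be deduced from a statement that needs neither hyperbolicity nor finite classifying spaces. Call a nontrivial element of $\pi$ \emph{non-peripheral} if it is not conjugate into any $P_i$.

\begin{definition}
The pair $(\pi,\{P_i\})$ is \emph{admissible} if $\pi$ is countable and non-cyclic, $\cd(\pi)<\infty$, and:
\begin{enumerate}
\item the collection is malnormal, i.e.\ $gP_ig^{-1}\cap P_j\neq1$ implies $i=j$ and $g\in P_i$;
\item non-peripheral elements exist, and their centralisers are cyclic.
\end{enumerate}
\end{definition}

These are the conditions of \cite{Li,HL}, with the restrictions on the groups $P_i$ removed and the existence of a non-peripheral element added. They hold for every countable non-cyclic group of finite cohomological dimension which is hyperbolic relative to proper subgroups; see \S\ref{sec:proofs}. If $\cd(\pi)=\infty$ then $\tc_r(\pi)=\infty$, so nothing is lost by excluding this case.

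\begin{definition}
Let $B_k\subset X^r$ be the union of $\bA$ and the $k$-skeleton. The \emph{deformation dimension} $\delta_r$ is the least $k$ such that the identity of $X^r$ is homotopic to a map into $B_k$. The homotopy need not fix $\bA$. Its cohomological counterpart $d_r$ is the largest $j$ such that the restriction map
$$H^j(\pi^r;M)\to\prod_{i\in I}H^j(P_i^r;M)$$
has a nonzero kernel for some $\Z\Gamma$-module $M$.
\end{definition}

Any two choices of $(X,\{A_i\})$ are related by cellular homotopy equivalences of pairs, so these numbers depend only on the groups.

\begin{theorem}\label{thm2}
For every admissible pair and every $r\ge2$,
$$\tc_r(\pi)=\max\Bigl\{\max_{i\in I}\tc_r(P_i),\ \delta_r\Bigr\}\qquad\text{and}\qquad d_r\le\delta_r\le c_r\le d_r+1 .$$
In particular $\tc_r(\pi)$ is either $N$ or $N-1$, where $N=\max\{\max_i\tc_r(P_i),c_r\}$.
\end{theorem}

Whether the complexity is maximal can be decided with ordinary cohomology.

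\begin{corollary}\label{cormax}
For an admissible pair, $\tc_r(\pi)=\cd(\pi^r)$ if and only if $d_r=\cd(\pi^r)$ or $\tc_r(P_i)=\cd(\pi^r)$ for some $i$.
\end{corollary}

One would therefore like to replace $\delta_r$ in Theorem \ref{thm2} by a cohomological quantity. The natural candidates are the lower bound $d_r$ and the upper bound $\min\{c_r,\cd(\pi^r)\}$. Neither of them works.

\begin{theorem}\label{thm3}
{\rm(a)} There is a finite aspherical complex of dimension $7$ whose fundamental group $\pi$ is hyperbolic relative to one proper subgroup $P$, which has a finite classifying space, such that for all $r\ge2$
$$\tc_r(\pi)=7r-1,\qquad\text{whereas}\qquad\max\{\tc_r(P),d_r\}=7r-2 .$$

{\rm(b)} There is a pair as in Theorem \ref{thm1} with $\tc_2(\pi)=5$ and $c_2=\cd(\pi\times\pi)=6$.
\end{theorem}

Finally, a condition on $\pi$ alone forces maximality, whatever the peripheral subgroups are.

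\begin{theorem}\label{thm4}
If $(\pi,\{P_i\})$ is admissible and $\pi$ is a duality group of dimension $n$, then $\tc_r(\pi)=rn$ for all $r\ge2$.
\end{theorem}

The proofs of these statements are completed in \S\ref{sec:proofs}. In \S\ref{sec:app} we apply the method to spaces which are not aspherical.

\section{Joins and deformations}

Throughout, $\Delta\subset\Gamma$ is the diagonal subgroup and $\Omega=\Gamma/\Delta$. Let $J_k$ be the join of $k+1$ copies of $\Omega$. It is a $(k-1)$-connected simplicial $\Gamma$-complex of dimension $k$ with vertex set $\Omega\times\{0,\dots,k\}$. An element preserving a simplex fixes it pointwise. For a $\Gamma$-space $Z$ we write $Z_h=E\times_\Gamma Z$. Sections of the bundle $Z_h\to X^r$ correspond to $\Gamma$-maps $E\to Z$.

\begin{lemma}\label{join}
One has $\tc_r(\pi)\le k$ if and only if there is a $\Gamma$-map $E\to J_k$. If $Y$ is a finite connected complex with $\tc_r(Y)\le k$ and $f:Y\to X$ is a map, then $f^r$ lifts to $(J_k)_h$.
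\end{lemma}

\begin{proof}
The fibration (\ref{fib}) is fibre homotopy equivalent to the covering $\Omega_h\to X^r$, and $(J_k)_h$ is the fibrewise join of $k+1$ copies of this covering. So the first assertion is Schwarz's theorem \cite{Sch}; see \cite{FGLO,FO,JK}. For the second, local sections of (\ref{fib}) for $Y$ give local lifts of $f^r$ to $\Omega_h$. A partition of unity combines them into a lift to the join.
\end{proof}

\begin{lemma}\label{borel}
Let $G$ be a group, $Z$ a $G$-CW complex and $Z_0$ an invariant subcomplex. Suppose that $\dim\sigma+\cd(G_\sigma)\le k$ for every cell $\sigma$ of $Z$ outside $Z_0$. Then the Borel cohomology $H^j_G(Z,Z_0;M)$ vanishes for $j>k$ and all $\Z G$-modules $M$. If in addition $Z_0=\emptyset$ and there is a $G$-map $EG\to Z$, then $\cd(G)\le k$.
\end{lemma}

\begin{proof}
The skeletal filtration gives a spectral sequence with $E_1^{pq}=\prod H^q(G_\sigma;M)$, the product being taken over the orbits of $p$-cells outside $Z_0$. These groups vanish for $p+q>k$. A $G$-map $EG\to Z$ makes $H^*(G;M)$ a direct summand of $H^*_G(Z;M)$.
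\end{proof}

\begin{lemma}\label{compress}
Let $k\ge2$, let $(U,U_0)$ be a CW pair, and let $g:U\to X^r$ map $U_0$ into $\bA$. If $H^j(U,U_0;g^*M)=0$ for all $j>k$ and all $\Z\Gamma$-modules $M$, then $g$ is homotopic to a map into $B_k$.
\end{lemma}

\begin{proof}
The pair $(X^r,B_k)$ is $k$-connected and $\pi_1(B_k)=\Gamma$. The obstructions to the deformation lie in the groups $H^j(U,U_0;g^*\pi_j(X^r,B_k))$ with $j>k$.
\end{proof}

The first inequality below is proved by extending sections over cells, as in \cite{DS}.

\begin{proposition}\label{upper}
For any collection of subgroups,
$$\tc_r(\pi)\le\max\{\sup_i\tc_r(P_i),\delta_r\}\qquad\text{and}\qquad d_r\le\delta_r\le\max\{c_r,2\}.$$
\end{proposition}

\begin{proof}
Let $k$ be the right hand side of the first inequality. Over $A_i^r$ the bundle $(J_k)_h$ contains the analogous bundle for $P_i$, so it has a section over $\bA$. Since $J_k$ is $(k-1)$-connected, this section extends to $B_k$. Its composition with a map $X^r\to B_k$ homotopic to the identity is a homotopy section. Hence there is a section, and $\tc_r(\pi)\le k$.

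If $X^r$ deforms into $B_k$, then $H^j(X^r;M)\to H^j(B_k;M)$ is injective. The map $H^j(B_k;M)\to H^j(\bA;M)$ is injective for $j>k$. Therefore $d_r\le\delta_r$. The last inequality is Lemma \ref{compress} applied to the identity map.
\end{proof}

\section{Malnormal collections}\label{sec:mal}

In \S\S\ref{sec:mal}--\ref{sec:dual} the pair $(\pi,\{P_i\})$ is admissible; in particular $\pi$ is torsion-free. We put
$$n=\cd(\pi),\qquad m=\cd(\pi^{r-1}).$$
Recall that $\cd(G\times\Z)=\cd(G)+1$ for every group $G$ of finite cohomological dimension. Hence $m\ge n+r-2$.

\begin{lemma}\label{partition}
By adding at least one infinite cyclic subgroup, and no other subgroups, one can enlarge $\{P_i\}$ to a malnormal collection $\{Q_j\}$ whose conjugates cover $\pi$.
\end{lemma}

\begin{proof}
Let $g$ be non-peripheral, let $C$ be its centraliser, and let $1\ne h\in C$. If $h$ lay in a conjugate of some $P_i$, then so would $g$, by malnormality. Hence $h$ is non-peripheral. Its centraliser is cyclic and contains $C$, so it equals $C$. It follows that $C$ meets the conjugates of the $P_i$ trivially, and that two such centralisers coincide or meet trivially.

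If $x\ne1$ normalises $C\simeq\Z$, then $x^2$ centralises $g$. So $1\ne x^2\in C$, and $x$ lies in the centraliser of $x^2$, which is $C$. It remains to add one subgroup $C$ from each conjugacy class.
\end{proof}

We fix one of the added cyclic subgroups $C$ and put
$$H=\pi^{r-1}\times C\subset\Gamma,\qquad\text{so that}\quad\cd(H)=m+1 .$$

\begin{lemma}\label{pd}
Let $R$ be $\Z$ or $\Q$, let $\{G_i\}$ be subgroups of a group $G$, and let $k\ge0$. Suppose that $H^j(G;M)\to\prod_iH^j(G_i;M)$ is injective for all $j>k$ and all $RG$-modules $M$. Then the projective dimension of any $RG$-module $V$ which is free over $R$ satisfies
$$\pd_{RG}V\le\max\{k,\ \sup_i\pd_{RG_i}V\}.$$
\end{lemma}

\begin{proof}
The isomorphism $\Ext^j_{RG}(V,M)\simeq H^j(G;\Hom_R(V,M))$ commutes with restriction to subgroups \cite[III.2]{Br}. Thus $\Ext^j_{RG}(V,M)$ embeds in $\prod_i\Ext^j_{RG_i}(V,M)$ for $j>k$.
\end{proof}

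We shall apply this to permutation modules. By Shapiro's lemma, the projective dimension of such a module is the supremum of the cohomological dimensions of the stabilisers.

\begin{proposition}\label{dims}
One has $m+1\le d_r\le\delta_r\le c_r\le d_r+1$.
\end{proposition}

\begin{proof}
The module $\Z[\Gamma/H]$ has projective dimension $m+1$ over $\Z\Gamma$. Since $P_i$ meets the conjugates of $C$ trivially, the stabilisers of $P_i^r$ on $\Gamma/H$ are equal to $P_i^{r-1}\times1$. They have dimension at most $m$. Lemma \ref{pd} gives $m+1\le\max\{d_r,m\}$, so $d_r\ge m+1\ge2$. The exact sequence of the pair $(X^r,\bA)$ gives $c_r\ge d_r$. Hence $d_r\le\delta_r\le c_r$ by Proposition \ref{upper}.

If $I=\emptyset$ then $c_r=d_r$. Otherwise let $\Lambda$ be the kernel of the augmentation $\bigoplus_l\Z[\Gamma/P_l^r]\to\Z$. Then $H^j(X^r,\bA;M)=\Ext^{j-1}_{\Z\Gamma}(\Lambda,M)$ by \cite{BE}, so $c_r=\pd_{\Z\Gamma}\Lambda+1$.

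The group $P_i^r$ fixes the coset $P_i^r$, which splits the augmentation. So, over $P_i^r$, the module $\Lambda$ is isomorphic to the permutation module on all the other cosets. The stabiliser of $(g_1,\dots,g_r)P_l^r$ is $\prod_t(P_i\cap g_tP_lg_t^{-1})$. For each of these other cosets at least one factor is trivial, by malnormality. Thus $\Lambda$ has projective dimension at most $m$ over each $P_i^r$, and Lemma \ref{pd} gives $c_r-1\le\max\{d_r,m\}=d_r$.
\end{proof}

\begin{proposition}\label{periph}
One has $\tc_r(P_i)\le\tc_r(\pi)$ for every $i$.
\end{proposition}

\begin{proof}
Write $P=P_i$ and let $\Omega_P\subset\Omega$ be the $P^r$-orbit of $\Delta$. It is the analogue of $\Omega$ for the group $P$. Suppose that $1\ne(p_1,\dots,p_r)\in P^r$ fixes $(g_1,\dots,g_r)\Delta$. Then $g_t^{-1}p_tg_t$ is a nontrivial element independent of $t$. By malnormality $g_tg_1^{-1}\in P$ for all $t$, so the fixed point lies in $\Omega_P$.

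Thus $P^r$ acts freely on $\Omega-\Omega_P$, and there is a $P^r$-map $\Omega\to\Omega_P$. It induces a $P^r$-map from $J_k$ to the join of $k+1$ copies of $\Omega_P$. Since $E$ is a contractible free $P^r$-complex, Lemma \ref{join} applies.
\end{proof}

\section{The singular set of the join}

The proofs in \cite{Dr,Li,HL} isolate the non-free part of a classifying space and estimate its cohomology in the top degree. Here we collapse the non-free part of $J_k$ onto a graph. This gives information about deformations in every dimension.

Let $\cT$ be the following bipartite $\Gamma$-graph. Its vertices are the \emph{points} $\gamma\Delta\in\Omega$ and the \emph{blocks} $\gamma Q_j^r\in\Gamma/Q_j^r$, where the $Q_j$ are given by Lemma \ref{partition}. A point and a block are adjacent if they intersect as subsets of $\Gamma$. For each $j$ there is one orbit of edges, with stabiliser $\Delta\cap Q_j^r\simeq Q_j$.

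\begin{lemma}\label{blocks}
{\rm(a)} Two distinct points are adjacent to at most one common block.

{\rm(b)} The points fixed by an element $\gamma\ne1$ of $\Gamma$ are all adjacent to a common block.
\end{lemma}

\begin{proof}
The blocks adjacent to the point $\Delta$ are the cosets $(g,\dots,g)Q_j^r$. By malnormality they correspond bijectively to the subgroups $Q=gQ_jg^{-1}$, and each nontrivial element of $\pi$ lies in exactly one such $Q$. Every point can be written uniquely as $(1,x_2,\dots,x_r)\Delta$. It is adjacent to the block corresponding to $Q$ if and only if all $x_t$ lie in $Q$.

Since $\Gamma$ is transitive on points, we may assume that one of the points in (a) or (b) is $\Delta$. In (a) the other point has some $x_t\ne1$, which determines $Q$. In (b) we have $\gamma=(h,\dots,h)$ with $h\neq1$. This element fixes $(1,x_2,\dots,x_r)\Delta$ only if every $x_t$ commutes with $h$. Then every $x_t$ lies in the subgroup $Q$ containing $h$.
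\end{proof}

\begin{proposition}\label{collapse}
For each $k$ there is a $\Gamma$-map $J_k\to Z_k$, where $Z_k$ is a $\Gamma$-CW complex obtained from $\cT$ by attaching free cells of dimension at most $k$.
\end{proposition}

\begin{proof}
Let $S\subset J_k$ be the subcomplex of simplices with nontrivial stabiliser. The support of a simplex is the set of points of $\Omega$ occurring among its vertices. If a simplex $\sigma$ of $S$ is supported on one point, let $\phi(\sigma)$ be that point. Otherwise let $\phi(\sigma)$ be the block adjacent to all points of the support. This block exists and is unique by Lemma \ref{blocks}.

If $\sigma$ is a face of $\tau$, then $\phi(\sigma)$ and $\phi(\tau)$ are equal or adjacent. So $\phi$ is a simplicial $\Gamma$-map from the barycentric subdivision of $S$ to $\cT$. It is also cellular for the original cell structure of $S$, because $\cT$ is a graph. Take $Z_k=J_k\cup_\phi\cT$.
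\end{proof}

\begin{proposition}\label{lower}
One has $\delta_r\le\tc_r(\pi)$.
\end{proposition}

\begin{proof}
Let $k=\tc_r(\pi)$. By Lemma \ref{join} and Proposition \ref{collapse} there is a $\Gamma$-map $E\to Z_k$. We first show that
\begin{equation}\label{kbig}
k\ge\max\{n+1,r\}.
\end{equation}

If $n=1$, then $\pi$ is free and non-abelian by the Stallings--Swan theorem. Take independent classes $a,b\in H^1(\pi;\Q)$ and denote their pullbacks from the $t$-th factor by $a_t,b_t$. The product of $r$ zero-divisors $(b_2-b_1)\prod_{t=2}^r(a_t-a_1)$ is nonzero. So $k\ge r\ge2$.

If $n\ge2$, then $m\ge r$. Restrict the action on $Z_k$ to $H=\pi^{r-1}\times C$. The stabiliser in $H$ of a point or an edge of $\cT$ embeds in $C$ under the last projection. The stabiliser of a block $\gamma Q_j^r$ embeds in $\pi^{r-1}$ if $Q_j\ne C$, and in $\Z^r$ if $Q_j=C$. The remaining cells are free and have dimension at most $k$. Lemma \ref{borel} gives $m+1=\cd(H)\le\max\{k,m\}$. Hence $k\ge m+1\ge n+r-1$, and (\ref{kbig}) follows.

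Now let $Z'\subset Z_k$ be the set of blocks $\gamma P_i^r$ with $i\in I$. For the other cells $\sigma$, the number $\dim\sigma+\cd(\Gamma_\sigma)$ equals $n$ for points and $r$ for the remaining blocks. It is at most $n+1$ for edges of $\cT$, and at most $k$ for free cells. By (\ref{kbig}) and Lemma \ref{borel},
$$H^j((Z_k)_h,Z'_h;M)=0\qquad\text{for all $j>k$ and all $\Z\Gamma$-modules $M$}.$$
The space $Z'_h=\bigsqcup_iE/P_i^r$ deformation retracts onto a copy of $\bA$. So the projection $(Z_k)_h\to X^r$ is homotopic to a map sending $Z'_h$ into $\bA$. By Lemma \ref{compress} it is homotopic to a map into $B_k$. Composing with the section $X^r\to(Z_k)_h$ we obtain a deformation of $X^r$ into $B_k$.
\end{proof}

\section{Stable cohomotopy}\label{sec:stable}

In this section $X$ is finite. Let $(U,U_0)$ be a free $\Gamma$-CW pair with finitely many orbits of cells, and let $W$ be a pointed $\Gamma$-complex. Write $QW=\varinjlim\Omega^N\Sigma^NW$, where $\Omega^N$ denotes the $N$-fold loop space. Let $\{U,U_0;W\}$ be the group of $\Gamma$-homotopy classes of $\Gamma$-maps $(U,U_0)\to(QW,*)$, and put
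$$\Pi^j(U,U_0)=\{U,U_0;\,\Gamma_+\wedge S^j\}.$$
Projection of $\Gamma_+\wedge S^j$ onto the sphere indexed by $1\in\Gamma$ identifies this group with the non-equivariant stable cohomotopy of $(U,U_0)$ with compact supports. Indeed, the projection gives a map of cohomology theories which is an isomorphism on a single orbit of cells.

The second half of the next proof is the stable Euler class argument for sections in the metastable range; compare Klein and Williams \cite{KW}.

\begin{proposition}\label{stable}
Let $c=c_r$. Then $\delta_r<c$ if and only if the restriction $\Pi^c(E)\to\Pi^c(\tilde\bA)$ is injective.
\end{proposition}

\begin{proof}
Put $k=c-1$ and let $\tilde B\subset E$ be the preimage of $B_k$. If $\delta_r\le k$, then $E$ deforms equivariantly into $\tilde B$, so $\Pi^c(E)\to\Pi^c(\tilde B)$ is injective. The cells of $\tilde B$ outside $\tilde\bA$ have dimension less than $c$. Hence $\Pi^c(\tilde B,\tilde\bA)=0$, and $\Pi^c(\tilde B)\to\Pi^c(\tilde\bA)$ is injective too.

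Conversely, suppose that the restriction is injective. Equivalently,
\begin{equation}\label{zero}
\Pi^c(E,\tilde\bA)\to\Pi^c(E)\quad\text{is the zero map.}
\end{equation}
The cohomology of $(X^r,\bA)$ vanishes above degree $c$. Therefore the functor $H^c(X^r,\bA;-)$ is right exact. Moreover, for $k$-connected $W$ the Atiyah--Hirzebruch spectral sequence gives a natural isomorphism
\begin{equation}\label{top}
\{E,\tilde\bA;W\}\simeq H^c(X^r,\bA;\pi^s_c(W)).
\end{equation}

Take $W=\Gamma_+\wedge S^c$. Then (\ref{zero}), (\ref{top}) and the Hurewicz map show that $H^c(X^r,\bA;M)\to H^c(X^r;M)$ is zero for $M=\Z\Gamma$. Since $X$ is finite, the same holds for all free modules, and by right exactness for all $M$. So $d_r\le k$, and Proposition \ref{dims} gives $k\ge m+1$. As $\cd(\Gamma)\le m+n\le2m$, we obtain
\begin{equation}\label{range}
k\ge2,\qquad\cd(\Gamma)<2k .
\end{equation}

Now take $W=E/\tilde B$. It is $k$-connected. Its $c$-skeleton $W_0$ is a finite wedge of copies of $\Gamma_+\wedge S^c$, and $\pi_c^s(W_0)\to\pi_c^s(W)$ is onto. By (\ref{top}) and right exactness, the class of the quotient map in $\{E,\tilde\bA;W\}$ comes from $\{E,\tilde\bA;W_0\}$. The latter group is a finite sum of copies of $\Pi^c(E,\tilde\bA)$. By (\ref{zero}), the map $E\to W\to QW$ is therefore equivariantly null-homotopic. This gives a $\Gamma$-map from $E$ to the homotopy fibre $\Phi$ of $E\to QW$.

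The space $\tilde B$ is $(k-1)$-connected and $E$ is contractible. By Freudenthal's theorem the natural map from $\tilde B$ to the homotopy fibre of $E\to W$ is $(2k-1)$-connected, and $W\to QW$ is $(2k+1)$-connected. So the natural $\Gamma$-map $\tilde B\to\Phi$ is $(2k-1)$-connected. The obstructions to lifting $E\to\Phi$ to $\tilde B$ up to $\Gamma$-homotopy lie in $H^j(\Gamma;\pi_j(\Phi,\tilde B))$ with $j\ge2k$. They vanish by (\ref{range}).

We obtain a $\Gamma$-map $E\to\tilde B$. Any $\Gamma$-map $E\to E$ is $\Gamma$-homotopic to the identity. Passing to quotients, we conclude that $\delta_r\le k$.
\end{proof}

\section{The case of a duality group}\label{sec:dual}

Suppose that $\pi$ is a duality group of dimension $n$. Then $\pi$ is of type $FP$, the right module $D=H^n(\pi;\Q\pi)$ is nonzero, and
$$H^j(\pi;M)\simeq\Tor_{n-j}^{\Q\pi}(D,M)$$
for every $\Q\pi$-module $M$; see \cite[VIII.10]{Br}. In this section all modules are rational.

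\begin{lemma}\label{dualker}
For each $P=P_i$ there is a module $M$ such that $H^n(\pi;M)\to H^n(P;M)$ is not injective.
\end{lemma}

\begin{proof}
Assume the contrary. The kernel $\Lambda$ of $\Q[\pi/P]\to\Q$ is free over $\Q P$, by malnormality. Lemma \ref{pd} gives $\pd_{\Q\pi}\Lambda\le n-1$. Hence $\Ext^n_{\Q\pi}(\Lambda,M)=0$, and the restriction $H^n(\pi;M)\to H^n(P;M)$ is an isomorphism for every $M$.

In particular $H^n(P;-)$ commutes with direct sums of $\Q\pi$-modules. It then also commutes with direct sums of their $\Q P$-module summands. Therefore
$$D\simeq H^n(P;\Q\pi)=\bigoplus_{Pg}H^n(P;\Q[Pg])=D_0\otimes_{\Q P}\Q\pi,\qquad D_0=H^n(P;\Q P).$$
Thus $\Q=H^0(\pi;\Q)\simeq\Tor_n^{\Q P}(D_0,\Q)$. Since $D_0$ is a $\Q P$-summand of $D$, this group is a summand of
$$\Tor_n^{\Q P}(D,\Q)\simeq\Tor_n^{\Q\pi}(D,\Q[\pi/P])\simeq H^0(\pi;\Q[\pi/P]).$$
But $P\cap C=1$, so $P$ has infinite index and the last group is zero. This is a contradiction.
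\end{proof}

\begin{proposition}\label{dual}
One has $d_r=rn$.
\end{proposition}

\begin{proof}
If $I=\emptyset$, this follows from the K\"unneth formula. Otherwise let $P_1$ be a member of the collection with the largest rational cohomological dimension. Lemma \ref{dualker} gives a nonzero class $a\in H^n(\pi;M)$ vanishing on $P_1$.

There is also a nonzero class $b\in H^n(\pi;M')$, for some $M'$, vanishing on all $P_i$ with $i\ne1$. Suppose not. The module $\Q[\pi/P_1]$ is free over each of these $P_i$, so Lemma \ref{pd} gives $\cd_\Q(P_1)<n$. Then $\cd_\Q(P_i)<n$ for all $i$, and any nonzero element of $D$ can serve as $b$, a contradiction.

Since $\pi$ is of type $FP$, the K\"unneth formula shows that the class $a\times b\times\dots\times b$ of degree $rn$ is nonzero. It vanishes on every $P_i^r$.
\end{proof}

\section{An example}\label{sec:ex}

We now construct the group of Theorem \ref{thm3}(a). We use two results on relative hyperbolicity.
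\begin{enumerate}
\item[(H1)] If a closed connected aspherical PL manifold $N$ of positive dimension bounds, then it bounds a compact connected aspherical PL manifold $R$ such that $\pi_1(N)$ is a proper subgroup of $\pi_1(R)$ and $\pi_1(R)$ is hyperbolic relative to it. This is relative strict hyperbolisation; see \cite[Theorem 1.1 and \S4]{Bel}, which builds on \cite{DJW}.
\item[(H2)] Let $G_1$ be hyperbolic relative to $G_0$, and let $G_0$ embed in a finitely generated group $P$. If $G_2$ equals $P$ or is hyperbolic relative to $P$, then $G_1*_{G_0}G_2$ is hyperbolic relative to $P$ \cite[Theorem 0.1]{Dah}.
\end{enumerate}

Let $(K,K_0)$ be the barycentric subdivision of a PL triangulation of $(\mathbf{CP}^2,\mathbf{CP}^1)$, and let $V$ be the vertex set of $K$. Then $K$ is a flag complex and $K_0$ is a full subcomplex. For a subcomplex $K'\subset K$, let $Y(K')\subset[0,1]^V$ be the union of those faces of the cube whose set of free coordinates is empty or is a simplex of $K'$. Put
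$$Y=Y(K),\qquad L=Y(K_0).$$
Every vertex of the pair $(Y,L)$ has link $(K,K_0)$. By Gromov's criterion, $Y$ is a connected nonpositively curved cube complex of dimension $5$, and $L$ is locally convex in it. Hence $Y$ is aspherical, and the components of $L$ are closed aspherical $3$-manifolds whose fundamental groups inject into $\pi_1(Y)$; see \cite[II.4, II.5]{BH}.

Let $T^2$ be the torus, and put $A=Y\times T^2$ and $N=L\times T^2$. Each component $N_j$ of $N$ is a closed aspherical $5$-manifold which bounds, because $T^2$ does. Let $R_j$ be the $6$-manifold with boundary $N_j$ given by (H1), and set
$$X=A\cup_N\bigsqcup_jR_j,\qquad\pi=\pi_1(X),\qquad P=\pi_1(A).$$
The gluing is along aspherical $\pi_1$-injective subspaces, so $X$ is a finite aspherical complex of dimension $7$. Its cells outside $A$ have dimension at most $6$. By repeated use of (H2), the group $\pi$ is hyperbolic relative to its proper subgroup $P$.

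\begin{lemma}\label{exzero}
The map $H^6(X,A;M)\to H^6(X;M)$ is zero for every $\Z\pi$-module $M$.
\end{lemma}

\begin{proof}
The functor $H^6(X,A;-)$ is right exact, so it is enough to take $M=\Z\pi$. Since $H^6(R_j;M)=0$, the coboundary
$$H^5(N;M)\to\bigoplus_jH^6(R_j,N_j;M)=H^6(X,A;M)$$
is onto. It therefore suffices to show that $H^5(A;M)\to H^5(N;M)$ is onto. This is the restriction map $H^5_c(\tilde A)\to H^5_c(\tilde N)$ in compactly supported cohomology, where $\tilde A$ and $\tilde N$ are the preimages in the universal cover of $X$.

Each component of $\tilde N$ is a contractible $5$-manifold and contributes a summand $\Z$. Choose a point of this component lying over a vertex of $L$. It has an open neighbourhood in $(\tilde A,\tilde N)$ homeomorphic to $(OK\times\mathbf R^2,OK_0\times\mathbf R^2)$, where $O$ denotes the open cone. On $H^5_c$ of this neighbourhood the restriction map is $H^2(\mathbf{CP}^2)\to H^2(\mathbf{CP}^1)$, which is an isomorphism. So some class supported in the neighbourhood restricts to a generator on the chosen component and to zero on the others.
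\end{proof}

\begin{lemma}\label{exd}
One has $c_r\le7r-1$, $\ d_r\le7r-2$ and $\tc_r(P)\le7r-2$.
\end{lemma}

\begin{proof}
The cells of $X^r$ outside $A^r$ have dimension at most $7r-1$. Those of dimension $7r-1$ are products of one $6$-cell outside $A$ and $r-1$ cells of dimension $7$. A cochain supported on one such product is obtained, by a homomorphism of coefficients, from the cross product of the $\Z\pi$-valued cocycles dual to its factors. The cocycle dual to the $6$-cell is a coboundary in $X$, by Lemma \ref{exzero}. So $H^{7r-1}(X^r,A^r;M)\to H^{7r-1}(X^r;M)$ is zero for all $M$. This gives the first two inequalities. The product inequality \cite{BGRT} gives
$$\tc_r(P)\le\tc_r(Y)+\tc_r(T^2)\le5r+2(r-1).\qedhere$$
\end{proof}

For the rest of this section homology has coefficients in $\F_2$. Let $\theta_i:H_q\to H_{q-i}$ be the transpose of the Steenrod square $Sq^i$. These operations are natural, commute with suspension and satisfy the Cartan formula. We have $\theta_1[\mathbf{CP}^2]=0$ and $\theta_2[\mathbf{CP}^2]=[\mathbf{CP}^1]$.

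\begin{lemma}\label{exsq}
There are nonzero classes $z\in H_5(Y)$ and $\lambda\in H_3(L)$ such that $\theta_1z=0$ and $\theta_2z$ is the image of $\lambda$.
\end{lemma}

\begin{proof}
We use the homological form of the splitting of polyhedral products \cite{BBCG}. For $J\subset V$, project $Y(K')$ to $[0,1]^J$ and collapse to a base point the set where some coordinate is $0$. Denote the resulting surjection by $q_J:Y(K')\to\hat Y_J(K')$; for $J=\emptyset$ the base point is disjoint.

The cellular chain complex of $[0,1]$ is the direct sum of the span of $[0]$ and the span of $[1]-[0]$ and the edge. Accordingly the chain complex of $Y(K')$ is a direct sum of subcomplexes indexed by the set $J$ of positions not occupied by $[0]$. The map $q_J$ takes the $J$-th summand isomorphically onto the reduced chains of $\hat Y_J(K')$ and kills the other summands. So the maps $q_J$ give an isomorphism
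$$H_*(Y(K'))\simeq\bigoplus_{J\subset V}\tilde H_*(\hat Y_J(K')).$$
It is natural in $K'$. It commutes with the $\theta_i$, since its components are induced by maps of spaces.

The space $\hat Y_V(K')$ is the one-point compactification of the open star of $(1,\dots,1)$, that is, the suspension of $K'$. Let $z$ and $\lambda$ be the classes whose $V$-components are the suspensions of $[\mathbf{CP}^2]$ and $[\mathbf{CP}^1]$, and whose other components are zero.
\end{proof}

\begin{proposition}\label{exdelta}
One has $\delta_r\ge7r-1$.
\end{proposition}

\begin{proof}
Put $w=z\times[T^2]\in H_7(A)$. Let $\rho\in H_6(X,A)\simeq H_5(N)$ be the nonzero class corresponding to $\lambda\times[T^2]$. The Cartan formula gives
$$\theta_1w=0,\qquad\theta_2w=\partial\rho\in H_5(A).$$
The image $\bar w\in H_7(X)$ of $w$ is nonzero because $X$ has no $8$-cells, and $\theta_1\bar w=\theta_2\bar w=0$. So $v=\bar w\times\dots\times\bar w\in H_{7r-7}(X^{r-1})$ is nonzero and is killed by $\theta_1$ and $\theta_2$.

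Let $A'=A\times X^{r-1}$, and let $B$ be the union of $A'$ and the $(7r-2)$-skeleton of $X^r$. Suppose that $\delta_r\le7r-2$. Since $B\supset B_{7r-2}$, there is a map $s:X^r\to B$ homotopic in $X^r$ to the identity. The map $H_{7r}(B)\to H_{7r}(X^r)$ is injective, so $s_*(\bar w\times v)=w\times v$ in $H_{7r}(B)$. Applying $\theta_2$ we obtain
$$0=\partial\rho\times v\in H_{7r-2}(B).$$
Hence the image of $\rho\times v\in H_{7r-1}(X^r,A')$ in $H_{7r-1}(X^r,B)$ comes from $H_{7r-1}(X^r)$. The map $H_{7r-1}(X^r,A')\to H_{7r-1}(X^r,B)$ is injective, because $H_{7r-1}(B,A')=0$. So $\rho\times v$ itself comes from $H_{7r-1}(X^r)$.

By the K\"unneth formula, $\rho$ then comes from $H_6(X)$. But $H_6(X)\to H_6(X,A)$ is zero, being dual to the map of Lemma \ref{exzero} with $M=\F_2$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}}\label{sec:proofs}

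\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound for $\tc_r(\pi)$ is Proposition \ref{upper}. The lower bound is given by Propositions \ref{periph} and \ref{lower}. The chain of inequalities is Proposition \ref{dims}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormax}]
Put $k=\cd(\Gamma)-1$. By Theorem \ref{thm2} it suffices to show that $d_r\le k$ implies $\delta_r\le k$. In this case $k\ge2$ by Proposition \ref{dims}. The only obstruction to deforming the identity of $X^r$ into $B_k$ is the primary one, in $H^{k+1}(X^r;\pi_{k+1}(X^r,B_k))$. It restricts to zero on $\bA$, since $\bA\subset B_k$. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\pi$ be a countable non-cyclic group of finite cohomological dimension, hyperbolic relative to proper subgroups $P_i$. Then $\pi$ is torsion-free. An intersection $gP_ig^{-1}\cap P_j$ is finite unless $i=j$ and $g\in P_i$ \cite[Proposition 2.36]{O1}, so the collection is malnormal. Non-peripheral elements of infinite order exist, and their centralisers are virtually cyclic \cite[Corollary 4.5 and Theorem 4.3]{O2}. A torsion-free virtually cyclic group is cyclic. Thus the pair is admissible and Theorem \ref{thm2} applies. It gives $\delta_r\in\{c_r-1,c_r\}$, and Proposition \ref{stable} shows that $\delta_r=c_r-\varepsilon_r$.
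\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Take the pair constructed in \S\ref{sec:ex}. By Lemma \ref{exd}, Proposition \ref{exdelta} and Proposition \ref{dims}, we have $\delta_r=c_r=7r-1$, $\ d_r=7r-2$ and $\tc_r(P)\le7r-2$. Theorem \ref{thm2} gives $\tc_r(\pi)=7r-1$.

(b) Let $M$ be the exterior of a hyperbolic knot, and put $X=T^3\vee M$ and $A=T^3\vee\partial M$. The group $\pi_1(M)$ is hyperbolic relative to $\pi_1(\partial M)$. By (H2), the group $\pi=\pi_1(X)$ is hyperbolic relative to $P=\pi_1(A)$. The complex $X^2$ has dimension $6$. It carries the nonzero cycle $[T^3]\times[T^3]$ and the nonzero relative cycle $[M]\times[T^3]$ modulo $A^2$. So $c_2=\cd(\pi\times\pi)=6$, and $\tc_2(\pi)\ge5$ by Theorem \ref{thm2}.

On the other hand, a $K(\pi,1)$ is obtained by joining $T^3$ to a $2$-dimensional spine of $M$ by an arc. Apply Proposition \ref{upper} to the two free factors. Their complexities are $3$ and at most $4$, and the cells outside their squares have dimension at most $5$. Hence $\tc_2(\pi)\le5$.
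\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Proposition \ref{dual} and Theorem \ref{thm2} give $rn=d_r\le\tc_r(\pi)\le\cd(\pi^r)\le rn$.
\end{proof}

\section{An application}\label{sec:app}

The last theorem of \cite{FM} concerns symplectically aspherical manifolds; it was sharpened by Grant and Mescher \cite{GM}. Related results on negatively curved manifolds and connected sums appear in \cite{N}. Proposition \ref{collapse} yields a bound of this kind for cohomology classes of any degree $d\geq2$.

\begin{theorem}\label{thm5}
Let $(\pi,\{P_i\})$ be admissible, let $\F$ be a field, and let $u\in H^d(\pi;\F)$, $d\ge2$, restrict to zero on every $P_i$. If $Y$ is a finite connected complex and $f:Y\to K(\pi,1)$ satisfies $f^*u\ne0$, then $\tc_r(Y)\ge rd$ for all $r\ge2$.
\end{theorem}

\begin{proof}
We use coefficients in $\F$. Choose $x\in f_*H_d(Y)$ with $\langle u,x\rangle\ne0$, and suppose that $k=\tc_r(Y)<rd$. By Lemma \ref{join} and Proposition \ref{collapse}, the map $f^r$ lifts to $(Z_k)_h$. The cells of $Z_k$ outside $\cT$ are free and have dimension less than $rd$, so $H_{rd}(\cT_h)\to H_{rd}((Z_k)_h)$ is onto. Therefore $x^{\times r}\in H_{rd}(\Gamma)$ comes from $H_{rd}(\cT_h)$.

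The space $\cT_h$ is a graph of spaces with vertex groups $\Delta$ and $Q_j^r$ and edge groups $Q_j$. The diagonal maps $H_*(Q_j)\to H_*(Q_j^r)$ are injective. By the Mayer--Vietoris sequence, the homology of $\cT_h$ is generated by that of the vertex spaces. Hence
$$x^{\times r}=\Delta_*a+\sum_jb_j,$$
where $a\in H_{rd}(\pi)$, the map $\Delta_*$ is induced by the diagonal, and $b_j$ comes from $H_{rd}(Q_j^r)$.

The projection $p$ onto the first factor kills $x^{\times r}$, so $a=-\sum_jp_*b_j$. Consequently $\Delta_*a$, and with it $x^{\times r}$, is a sum of classes coming from the subgroups $Q_j^r$. The class $u$ vanishes on every $Q_j$, since the added subgroups are infinite cyclic and $d\ge2$. Thus $\langle u^{\times r},x^{\times r}\rangle=0$. But this number equals $\pm\langle u,x\rangle^r\ne0$.
\end{proof}

\begin{corollary}
Let $M$ be a closed oriented aspherical $d$-manifold, $d\ge2$, whose fundamental group is hyperbolic relative to proper subgroups. Let $Y$ be a closed connected oriented triangulated $d$-manifold admitting a map of nonzero degree to $M$. Then $\tc_r(Y)=rd$ for all $r\ge2$.
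\end{corollary}

\begin{proof}
Each $P_i$ has infinite index. The corresponding cover of $M$ is therefore non-compact, and $H^d(P_i;\Q)=0$. Apply Theorem \ref{thm5} to a generator of $H^d(M;\Q)$. The opposite inequality is the dimension bound $\tc_r(Y)\le r\dim Y$.
\end{proof}

\end{document}
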